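\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\newtheorem{IntroProb}[IntroThm]{Problem}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{IntroRems}{Remarks}

\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{{\mathcal{H}om}}
\newcommand{\End}{\operatorname{End}}
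\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\DM}{{DM}}
\newcommand{\eff}{{\mathit{eff}}}
\newcommand{\bir}{{\mathrm{bir}}}
\newcommand{\lci}{{\mathrm{lci}}}
\newcommand{\colim}{\operatornamewithlimits{\varinjlim}}

\begin{document}

\title{The birational motive of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the zeroth slice of the motive of a smooth projective quadric $X$ of arbitrary positive dimension over a perfect field, and more generally that of an involution variety. It is a single sheaf, namely the subsheaf of $\Z$ formed by the degrees of the zero-cycles on $X$. The proof reduces the computation to the birational geometry of the symmetric powers of $X$, all of which we determine up to stable birational equivalence.
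\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the slice filtration on the motives of projective homogeneous varieties. The notation used in this introduction is explained in \S\ref{sec:Background}.

Let $k$ be a perfect field and let $\DM^\eff(k)$ be Voevodsky's triangulated category of effective motives, with integral coefficients. Each object $M$ sits in a distinguished triangle
\[
f_1M\to M\to s_0M\to f_1M[1],\qquad f_1M:=\sHom(\Z(1),M)(1).
\]
For a smooth $k$-variety $X$, the zeroth slice $s_0M(X)$ is the {\em birational motive} of $X$, studied by Huber-Kahn \cite{HuberKahn} and Kahn-Sujatha \cite{KahnSujatha}. We write $h_i^\bir(X)$ for its homology sheaves.

Suppose that $X$ is projective. The value of $h_0^\bir(X)$ on a function field $K$ is then $\CH_0(X_K)$. The higher sheaves are much harder to get at, and they do not vanish in general. If $X$ is a complex surface, for instance, then $h_1^\bir(X)(\C)$ is the group of indecomposable elements of $\CH^2(X,1)$, which can be non-zero \cite{MullerStach}. If $X$ is projective homogeneous and has a rational point, then $X$ is rational and $s_0M(X)=\Z$. The anisotropic case remains.

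\begin{IntroProb}\label{Prob:Main} Compute the birational motive of an anisotropic projective homogeneous variety $X$. In particular, decide if $h_i^\bir(X)=0$ for $i>0$.
\end{IntroProb}

Kahn and Levine \cite{KahnLevine} have solved this for the Severi-Brauer varieties of algebras of prime degree, and thus for conics. For quadrics of higher dimension the sheaf $h_0^\bir$ is known: Swan \cite{Swan} and Karpenko \cite{Karpenko} have shown that $\CH_0$ of a quadric is infinite cyclic. This was extended to involution varieties by Krashen \cite{Krashen}; see also \cite{ChernousovMerkurjev}. We know of no computation of any of the higher sheaves for a general quadric.

Our main result solves problem~\ref{Prob:Main} for all quadrics and their twisted forms. A {\em twisted quadric} $X$ (definition~\ref{Def:Twisted}) comes with a central simple algebra $A$, and is a hypersurface in the Severi-Brauer variety of $A$. It is an ordinary quadric if $A$ is split. In characteristic $\neq2$, the twisted quadrics are the involution varieties of Tao \cite{Tao}. For a field $K\supset k$, set
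\[
m_X(K):=\begin{cases}1&\text{ if }X(K)\neq\emptyset,\\ \lcm(2,\ind A_K)&\text{ if }X(K)=\emptyset.\end{cases}
\]

\begin{IntroThm}\label{IntroThm:Main} Let $X$ be a twisted quadric of dimension $d\ge1$ over a perfect field $k$ of arbitrary characteristic. Then $h_i^\bir(X)=0$ for all $i\neq0$. The degree map induces an isomorphism
\[
s_0M(X)\cong \Z_X
\]
in $\DM^\eff(k)$, where $\Z_X\subset\Z$ is the subsheaf with value $m_X(k(U))\cdot\Z$ on each irreducible $U\in\Sm/k$.
\end{IntroThm}

In degree one, this has the following concrete meaning.

\begin{IntroCor}\label{IntroCor:Dec} For $X$ as in theorem~\ref{IntroThm:Main}, every element of $\CH^d(X,1)$ is decomposable. That is, product and transfer define a surjection
\[
\bigoplus_{[k':k]<\infty}\CH_1(X_{k'})\otimes k'^\times\to\CH^d(X,1).
\]
\end{IntroCor}

The geometric input for theorem~\ref{IntroThm:Main} is a description of the symmetric powers of $X$. Let $S_n(A)$ denote the generalized Severi-Brauer variety of right ideals of reduced dimension $n$ in the matrix algebra $M_n(A)$.

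\begin{IntroThm}\label{IntroThm:Sym} Let $X$ be a twisted quadric of positive dimension over an arbitrary field, and take $n\ge1$. Then $\Sym^nX$ is stably birational to $S_n(A)$ if $n$ is even, and to $X$ if $n$ is odd. In particular, all even symmetric powers of a smooth quadric are stably rational.
\end{IntroThm}

For $n=2$ this is classical: a pair of points is determined by the line joining them. For Severi-Brauer varieties, the corresponding results are due to Krashen-Saltman \cite{KrashenSaltman} and Koll\'ar \cite{Kollar}.

\begin{IntroRems} 1. Our passage from theorem~\ref{IntroThm:Sym} to theorem~\ref{IntroThm:Main} has two precedents. Krashen \cite{Krashen} studies $\CH_0$ through $R$-equivalence on symmetric powers. Bachmann and Elmanto \cite{BachmannElmanto} obtain the zeroth slice of the sphere spectrum from the birational geometry of Hilbert schemes. We follow the latter method, relying on the description of the infinite loop spaces of $\MGL$-modules by Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY}.\\
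2. To prove theorem~\ref{IntroThm:Sym} we attach to isotropic vectors $v_1,\ldots,v_n$ and distinct scalars $t_1,\ldots,t_n$ the alternating matrix with entries $b(v_i,v_j)/(t_i-t_j)$, where $b$ is the polar form of the quadric. Matrices of this shape are familiar from the spin Calogero-Moser system \cite{GibbonsHermsen}. Our equation \eqref{eqn:Main} is a version of the Lyapunov equation in the realization theory of unitary rational matrix functions \cite{AlpayGohberg}.\\
3. We do not solve problem~\ref{Prob:Main} for other homogeneous varieties, apart from those stably birational to a twisted quadric. Nor do we compute the higher slices of the motive of a quadric.
\end{IntroRems}

Here is an outline of the paper. In \S\ref{sec:Background} we fix notation and list the facts about slices that we use. In \S\ref{sec:Bir} we discuss the birational localization of motivic spaces, and compute it for a projective homogeneous variety. Section~\ref{sec:Sym}, which needs only linear algebra and descent, contains the proof of theorem~\ref{IntroThm:Sym}. In \S\ref{sec:Model} we express the birational motive of a smooth projective variety $X$ in terms of the stacks of finite syntomic schemes over $X$. These results are combined in \S\ref{sec:Finale} to prove theorem~\ref{IntroThm:Main} and corollary~\ref{IntroCor:Dec}. An appendix explains how to approximate the stacks in question by smooth varieties.

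\section{Background and notation}\label{sec:Background}
Except in \S\ref{sec:Sym}, the base field $k$ is perfect. We let $\Sm/k$ be the category of smooth separated $k$-schemes of finite type. We use the language of $\infty$-categories. A {\em presheaf} is a presheaf of spaces on $\Sm/k$, and a {\em motivic space} is an $\A^1$-invariant presheaf satisfying Nisnevich descent. A {\em monoid} is always an $E_\infty$-monoid, and $\Map_\Mon$ denotes the space of maps of presheaves of monoids.

We have the categories $\SH_{S^1}(k)$ and $\SH(k)$ of motivic $S^1$-spectra and $T$-spectra \cite{MorelVoev, MorelConn}, with the functor
\[
\Omega^\infty_T:\SH(k)\to\SH_{S^1}(k).
\]
For $E\in\SH_{S^1}(k)$, the motivic space $\Omega^\infty_{S^1}E$ is a grouplike monoid. The sphere spectrum, the algebraic cobordism spectrum and the motivic cohomology spectrum are denoted $\mS_k$, $\MGL$ and $M\Z$. We write $h_i(M)$ for the homology sheaves of $M\in\DM^\eff(k)$. Forgetting transfers gives the Eilenberg-MacLane functor $\EM:\DM^\eff(k)\to\SH_{S^1}(k)$, and the homotopy sheaves of $\EM(M)$ are the $h_i(M)$.

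Let $\SH^\eff(k)\subset\SH(k)$ be the localizing subcategory generated by the suspension spectra of smooth schemes. On $\SH_{S^1}(k)$ and on $\SH^\eff(k)$, we let $f_1$ be the coreflection onto the localizing subcategory generated by the $T$-suspensions, and $s_0$ the cofiber of $f_1\to\operatorname{id}$. We will use the following results, and only for infinite $k$.

\begin{thm}\label{thm:Slices} Let $k$ be an infinite perfect field.\\
1. The cofibers of the unit maps $\mS_k\to M\Z$ and $\mS_k\to\MGL$ lie in $\Sigma_T\SH^\eff(k)$.\\
2. For $\sE\in\SH^\eff(k)$, there is a natural isomorphism $s_0\Omega^\infty_T\sE\cong\Omega^\infty_Ts_0\sE$.\\
3. For $M\in\DM^\eff(k)$, there is a natural isomorphism $s_0\EM(M)\cong\EM(s_0M)$.
\end{thm}

For $M\Z$, (1) is due to Voevodsky \cite{VoevSlice} in characteristic zero and to Levine \cite{LevineHC} in general; for $\MGL$ see \cite[\S3]{Spitzweck}. Statement (2) follows from \cite[lemma 2.2]{LevineConv}, which rests on the homotopy coniveau tower of \cite{LevineHC}. Statement (3) is proved in \cite[\S1]{KahnLevine}.

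\section{The birational localization}\label{sec:Bir}
Call a motivic space, or an object of $\SH_{S^1}(k)$, {\em birational} if it sends each dense open immersion in $\Sm/k$ to an equivalence. We begin with a standard observation.

\begin{lem}\label{lem:BirSpt} 1. The functor $s_0$ on $\SH_{S^1}(k)$ is left adjoint to the inclusion of the birational objects.\\
2. Let $B$ be an $\A^1$-invariant presheaf of spectra on $\Sm/k$ that sends finite disjoint unions to products and dense open immersions to equivalences. Then $B$ is a birational object of $\SH_{S^1}(k)$.
\end{lem}

\begin{proof} For (1), we need to see that the cofibers of the dense open immersions generate the same localizing subcategory as the $T$-suspensions. On the one hand, $T\wedge U_+$ is the cofiber of $(\A^1\setminus0)\times U\to\A^1\times U$. On the other hand, as $k$ is perfect, the complement of a dense open $U'\subset U$ has a stratification by smooth subschemes of positive codimension with trivial normal bundles. By the purity theorem of \cite{MorelVoev}, $U/U'$ is a successive extension of $T$-suspensions.

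For (2), consider an elementary Nisnevich square, formed by an open immersion $U'\to U$ and an \'etale map $V\to U$. We may assume that $U$ is irreducible. If $U'$ is empty, then $V\to U$ is an isomorphism. If not, then both $U'\to U$ and $V\times_UU'\to V$ are dense open immersions. In either case $B$ sends the square to a cartesian square.
\end{proof}

The birational motivic spaces are the presheaves that are local for a set of maps. Their inclusion in all presheaves therefore has a left adjoint, which we denote by $L$. If $\sF$ is a birational motivic space, then so is $\sF(U\times-)$ for each $U\in\Sm/k$. It follows that $L$ preserves finite products. Thus $L$ sends monoids to monoids, and for a presheaf of monoids $\sY$ and a birational motivic monoid $\sF$ we have
\begin{equation}\label{eqn:MonAdj}
\Map_\Mon(L\sY,\sF)\simeq\Map_\Mon(\sY,\sF).
\end{equation}
Since $L$ inverts dense open immersions and the projections $\A^1\times U\to U$, stably birational smooth varieties have equivalent images under $L$.

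Let $P$ be a proper $k$-variety. For $U\in\Sm/k$, let $C_P(U)$ be a point if $P$ has a point over the function field of each component of $U$, and let $C_P(U)$ be empty otherwise. If $U$ is irreducible and $P(k(U))\neq\emptyset$, then $P(k(u))\neq\emptyset$ for each $u\in U$, by the Lang-Nishimura lemma. Thus $C_P$ is a presheaf, and it is $\A^1$-invariant. As each Nisnevich cover splits over the generic points, $C_P$ is a Nisnevich sheaf. It is clearly birational.

\begin{lem}\label{lem:Homog} Let $P$ be a smooth, projective, geometrically irreducible $k$-variety such that $P_{k(P)}$ is rational over $k(P)$. Let $Y$ be a smooth variety stably birational to $P$. Then $LY\simeq C_P$.
\end{lem}

\begin{proof} We may take $Y=P$. By assumption, $P\times P$ and $P\times\A^{\dim P}$ have dense open subschemes that are isomorphic over the first factor. The first projection $LP\times LP\to LP$ is therefore an equivalence, and hence so is the diagonal of $LP$. This says that each space $LP(U)$ is either empty or contractible.

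The unique map $P\to C_P$ factors through $LP$, so $LP(U)$ is empty if $C_P(U)$ is. If $C_P(U)$ is non-empty, there is a morphism $U'\to P$ for some dense open $U'\subset U$, and thus $LP(U)\simeq LP(U')$ is non-empty.
\end{proof}

\section{Symmetric powers of a twisted quadric}\label{sec:Sym}
In this section $k$ is an arbitrary field, with separable closure $k_s$.

Let $V$ be a $k$-vector space of dimension $d+2\ge3$, let $\Lambda$ be a $k$-vector space of dimension one, and let $q:V\to\Lambda$ be a quadratic form defining a smooth quadric $Q\subset\P(V)$. We write $b(v,w):=q(v+w)-q(v)-q(w)$ for the polar form. Let $\Gamma$ be the group of pairs $(g,\lambda)\in\GL(V)\times\GL(\Lambda)$ with $q\circ g=\lambda\circ q$, and let $\bar\Gamma$ be its quotient by the subgroup of {\em scalars} $(a,a^2)$, $a\in\G_m$.

\begin{Def}\label{Def:Twisted} A {\em twisted quadric} of dimension $d$ is the twist $X$ of such a quadric $Q$ by a Galois cocycle $\xi$ with values in $\bar\Gamma(k_s)$. Its {\em algebra} $A$ is the twist of $\End(V)$ by $\xi$.
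\end{Def}

Fix $\xi$ and an integer $n\ge1$, and put $R:=V^{\oplus n}$. The twist of the Grassmannian $\Gr(n,R)$ is the variety $S_n(A)$ of the introduction. For a field $K\supset k$ we have \cite[proposition 1.17]{KMRT}
\begin{equation}\label{eqn:SBPoints}
S_n(A)(K)\neq\emptyset\iff \ind A_K\text{ divides }n.
\end{equation}
Both $X$ and $S_n(A)$ are projective homogeneous, so each becomes rational over every field over which it has a point.

A $\Gamma$-equivariant vector bundle on a $\bar\Gamma$-variety has {\em weight $w$} if the scalar $(a,a^2)$ acts on it by $a^w$. Thus $V$, $R$ and their equivariant subquotients have weight 1, and $\Lambda$ has weight 2. A bundle of weight 0 is $\bar\Gamma$-equivariant, and its twist is a vector bundle on the twisted variety.

Call an equivariant morphism of quasi-projective, geometrically integral $\bar\Gamma$-varieties {\em elementary} if it is a composition of morphisms of the following three types: a dense open immersion, an equivariant torsor under a bundle of weight 0, and a Grassmann bundle of a bundle of weight 0. Vector bundles and their torsors are Zariski locally trivial. Therefore {\em the twists of the source and the target of an elementary morphism are stably birational}.

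We compare $\Sym^nQ$ with $\Gr(n,R)$ and with $Q$ by means of the following scheme.

\begin{Def} Let $\sZ$ be the scheme of quadruples $(W,c,\omega,H)$, where $W\subset R$ is a subbundle of rank $n$, $c:W\to V$ is a linear map, $\omega:\bigwedge^2W\to\Lambda$ is an alternating form and $H$ is an endomorphism of $W$, subject to the identity of quadratic forms on $W$
\begin{equation}\label{eqn:Main}
q(cx)=\omega(Hx,x).
\end{equation}
\end{Def}

This is a $\bar\Gamma$-stable closed subscheme of a bundle of weight 0 over $\Gr(n,R)$. The point is that \eqref{eqn:Main} is linear in $\omega$ for fixed $H$, and linear in $H$ for fixed $\omega$. We solve it in each of these ways, on two open subschemes of $\sZ$.

Let $\sZ_1\subset\sZ$ be the open subscheme on which $H$ has $n$ distinct eigenvalues and $c$ is non-zero on each eigenline. Let $S\subset\Sym^n(Q\times\A^1)$ be the open subscheme of cycles $\sum_i(\ell_i,t_i)$ with the $t_i$ distinct; we regard each $\ell_i$ as an isotropic line in $V$.

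\begin{lem}\label{lem:Z1} There is an elementary morphism $\sZ_1\to S$.
\end{lem}

\begin{proof} \'Etale locally on $\sZ_1$, we may choose a basis $e_1,\ldots,e_n$ of $W$ with $He_i=t_ie_i$ and with $t_i-t_j$ invertible for $i\neq j$. Write $x=\sum_ix_ie_i$. Comparing the coefficients of $x_i^2$ and of $x_ix_j$, we see that \eqref{eqn:Main} is equivalent to
\begin{equation}\label{eqn:Coeff}
q(ce_i)=0,\qquad \omega(e_i,e_j)=\frac{b(ce_i,ce_j)}{t_i-t_j}\quad(i\neq j).
\end{equation}
Thus $c$ maps the $i$th eigenline isomorphically onto an isotropic line $\ell_i$, and $\sum_i(\ell_i,t_i)$ defines an equivariant morphism $\sZ_1\to S$.

The variety $S$ is the quotient of an open subscheme of $(Q\times\A^1)^n$ by a free action of the symmetric group. By descent, it carries a vector bundle $\sW$ of weight 1 whose fiber is the external direct sum $\oplus_i\ell_i$. This bundle comes with the sum map $c:\sW\to V$ and with the endomorphism $H$ acting by $t_i$ on $\ell_i$. By \eqref{eqn:Coeff} there is exactly one $\omega$ satisfying \eqref{eqn:Main}. Lifting a point of $S$ to $\sZ_1$ is therefore the same as embedding $\sW$ in $R$. So $\sZ_1$ is the dense open subscheme of injective maps in the bundle $\Hom(\sW,R)$, which has weight 0.
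\end{proof}

For $n$ even, let $\sZ_2\subset\sZ$ be the open subscheme on which $\omega$ is non-degenerate. For $n$ odd, the largest possible rank of $\omega$ is $n-1$, and where this rank is attained the radical of $\omega$ is a line subbundle $\ell\subset W$. In this case, let $\sZ_2\subset\sZ$ be the open subscheme on which $\omega$ has rank $n-1$ and $c$ is non-zero on $\ell$.

\begin{lem}\label{lem:Z2} There is an elementary morphism $\sZ_2\to\Gr(n,R)$ if $n$ is even, and an elementary morphism $\sZ_2\to Q$ if $n$ is odd.
\end{lem}

\begin{proof} Suppose that $n$ is even. The triples $(W,c,\omega)$ with $\omega$ non-degenerate form a dense open subscheme of the weight 0 bundle $\Hom(W,V)\oplus\Hom(\bigwedge^2W,\Lambda)$ over $\Gr(n,R)$. Over this subscheme, sending $H$ to
\[
B(x,y):=\omega(Hx,y)
\]
identifies $\End(W)$ with the bundle of $\Lambda$-valued bilinear forms on $W$. The map $B\mapsto B(x,x)$ from bilinear forms to quadratic forms is surjective, and its kernel consists of the alternating forms. The solutions $H$ of \eqref{eqn:Main} thus form a torsor under $\Hom(\bigwedge^2W,\Lambda)$.

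Suppose that $n$ is odd. Taking $x\in\ell$ in \eqref{eqn:Main} shows that the line $c(\ell)$ is isotropic, which defines the morphism $\sZ_2\to Q$. A point of $\sZ_2$ over an isotropic line $\ell_0$ is given by making the following choices in turn.
\begin{enumerate}
\item[(i)] An embedding $\ell_0\to R$. We let $\ell$ be its image, and $c|_\ell$ its inverse.
\item[(ii)] A subbundle $W/\ell\subset R/\ell$ of rank $n-1$.
\item[(iii)] An extension of $c|_\ell$ to a map $c:W\to V$.
\item[(iv)] A non-degenerate alternating form $\omega$ on $W/\ell$.
\item[(v)] A solution $H$ of \eqref{eqn:Main}.
\end{enumerate}
The choices in (i) and (iv) form dense open subschemes of $\Hom(\ell_0,R)$ and of $\Hom(\bigwedge^2(W/\ell),\Lambda)$. Those in (ii) form a Grassmann bundle of $\Hom(\ell,R/\ell)$, and those in (iii) form a torsor under $\Hom(W/\ell,V)$. All these bundles have weight 0.

For (v), the forms $\omega(Hx,y)$ are exactly the bilinear forms $B$ with $B(W,\ell)=0$. Choose locally a basis of $W$ whose first vector generates $\ell$. A quadratic form vanishing on $\ell$ can be written as $\sum_{i\le j}a_{ij}x_ix_j$ with $a_{11}=0$. It is then equal to $B(x,x)$ for $B(x,y)=\sum_{i\le j}a_{ij}x_iy_j$, and $B(W,\ell)=0$. Hence $H\mapsto\omega(Hx,x)$ is a surjection of $\End(W)$ onto the bundle of quadratic forms vanishing on $\ell$. As $q\circ c$ is a section of this bundle, the choices in (v) form a torsor under the kernel, which is again a bundle of weight 0.
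\end{proof}

\begin{lem}\label{lem:Meet} The intersection $\sZ_1\cap\sZ_2$ is non-empty.
\end{lem}

\begin{proof} We may assume that $k$ is algebraically closed and that $\Lambda=k$. Since $Q$ is smooth of positive dimension, there are isotropic vectors $e,f\in V$ with $b(e,f)=1$. Put $m:=\lfloor n/2\rfloor$. Choose distinct elements $t_1,\ldots,t_n$ of $k$ and a subspace $W\subset R$ with basis $e_1,\ldots,e_n$. Let $He_i:=t_ie_i$, let $ce_i:=e$ for $i\le m$ and $ce_j:=f$ for $j>m$, and define $\omega$ by \eqref{eqn:Coeff}. This is a point of $\sZ_1$, and the matrix of $\omega$ is
\[
\begin{pmatrix}0&D\\-{}^tD&0\end{pmatrix},\qquad D=\left(\frac{1}{t_i-t_j}\right)_{i\le m<j}.
\]
By Cauchy's determinant formula, $D$ has rank $m$. So $\omega$ has rank $2m$, which settles the case of even $n$.

Let $n=2m+1$. The radical of $\omega$ is spanned by a vector $x=\sum_{j>m}x_je_j\neq0$ such that the rational function
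\[
\sum_{j>m}\frac{x_j}{t-t_j}=\frac{g(t)}{\prod_{j>m}(t-t_j)}
\]
vanishes at $t_1,\ldots,t_m$. The polynomial $g$ is non-zero, has degree at most $m$, and has $m$ distinct roots. Its coefficient of $t^m$, which is $\sum_jx_j$, is therefore non-zero. Thus $cx=(\sum_jx_j)f\neq0$, and our point lies in $\sZ_2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{IntroThm:Sym}] By lemmas~\ref{lem:Z1} and \ref{lem:Z2}, $\sZ_1$ and $\sZ_2$ are geometrically integral. They are $\bar\Gamma$-stable open subschemes of $\sZ$ and they meet, by lemma~\ref{lem:Meet}, so their twists are birational. The twist of $S$ is therefore stably birational to $S_n(A)$ for $n$ even, and to $X$ for $n$ odd.

The twist of $S$ is a dense open subscheme of $\Sym^n(X\times\A^1)$. Over the locus of reduced cycles, which is dense since $d\ge1$, the projection $\Sym^n(X\times\A^1)\to\Sym^nX$ is a vector bundle of rank $n$. This completes the proof.
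\end{proof}

\section{A model for the zeroth slice}\label{sec:Model}
In this section $k$ is an infinite perfect field and $X$ is any smooth projective $k$-variety. Recall that a finite morphism is {\em syntomic} if it is flat and finitely presented, and its fibers are local complete intersections.

\begin{Def} For $U\in\Sm/k$, let $\sY(X)(U)$ be the groupoid of diagrams
\[
U\leftarrow Z\to X
\]
of $k$-schemes with $Z\to U$ finite and syntomic. Base change and disjoint union make $\sY(X)$ a presheaf of monoids. We let $\sY_n(X)\subset\sY(X)$ be the subpresheaf on which $Z\to U$ has degree $n$.
\end{Def}

As a Nisnevich sheaf, $\sY(X)$ is the coproduct of the $\sY_n(X)$, $n\ge0$.

Over a perfect field, the infinite loop space functor identifies the very effective $\MGL$-modules with the grouplike motivic spaces with finite syntomic transfers \cite[\S4.1]{EHKSY}. The presheaf with finite syntomic transfers represented by $X$ is $\sY(X)$. For the free module on $X$, this equivalence therefore reads as follows.

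\begin{thm}[Elmanto-Hoyois-Khan-Sosnilo-Yakerson]\label{thm:MGL} The monoid
\[
\Omega^\infty_{S^1}\Omega^\infty_T(\MGL\wedge X_+)
\]
is equivalent to the motivic localization of the group completion of $\sY(X)$.
\end{thm}

\begin{lem}\label{lem:Compare} Let $E:=\Omega^\infty_T(\MGL\wedge X_+)$. Then $s_0E\cong\EM(s_0M(X))$.
\end{lem}

\begin{proof} The subcategory $\Sigma_T\SH^\eff(k)$ is stable under smash product with $X_+$. By theorem~\ref{thm:Slices}(1), the unit maps induce isomorphisms
\[
s_0(\MGL\wedge X_+)\cong s_0(\Sigma^\infty_TX_+)\cong s_0(M\Z\wedge X_+).
\]
By theorem~\ref{thm:Slices}(2), it follows that $s_0E\cong s_0\Omega^\infty_T(M\Z\wedge X_+)$.

Let $u:\DM(k)\to\SH(k)$ be the right adjoint of the symmetric monoidal functor that adds transfers, so that $M\Z=u(\Z)$ \cite{RO}. As $X$ is smooth and projective, $\Sigma^\infty_TX_+$ is dualizable \cite{Riou}. The projection formula for dualizable objects gives $M\Z\wedge X_+\cong u(M(X))$. By Voevodsky's cancellation theorem \cite{VoevCancel}, the functor $\DM^\eff(k)\to\DM(k)$ is fully faithful, and hence $\Omega^\infty_Tu(M(X))\cong\EM(M(X))$. We conclude by theorem~\ref{thm:Slices}(3).
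\end{proof}

\begin{prop}\label{prop:Model} For birational $B\in\SH_{S^1}(k)$, there is an equivalence
\[
\Map(\EM(s_0M(X)),B)\simeq\Map_\Mon(L\sY(X),\Omega^\infty_{S^1}B),
\]
natural in $B$.
\end{prop}

\begin{proof} By lemma~\ref{lem:Compare} and lemma~\ref{lem:BirSpt}(1), the left-hand side is $\Map(E,B)$. By Morel's connectivity theorem \cite{MorelConn}, the homotopy sheaves of $E$ vanish in negative degrees. So $E$ is the Nisnevich sheafification of its sectionwise connective cover. As connective spectra are the same as grouplike monoids, this gives
\[
\Map(E,B)\simeq\Map_\Mon(\Omega^\infty_{S^1}E,\Omega^\infty_{S^1}B).
\]
The monoid $\Omega^\infty_{S^1}B$ is grouplike and motivic, so by theorem~\ref{thm:MGL} this last space is $\Map_\Mon(\sY(X),\Omega^\infty_{S^1}B)$. Since $\Omega^\infty_{S^1}B$ is also birational, we may apply \eqref{eqn:MonAdj}.
\end{proof}

The reason for passing through $\MGL$ is that the stacks $\sY_n(X)$ are smooth. The symmetric powers of $X$, which describe $M(X)$ more directly, are in general singular, and one cannot simply replace them with dense open subschemes when computing $L$.

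\section{The proof of the main theorem}\label{sec:Finale}
We return to a twisted quadric $X$ of dimension $d\ge1$ with algebra $A$, over a perfect field $k$. The constant Nisnevich sheaf $\N$ is a birational motivic monoid, so the degree defines a map of monoids $L\sY(X)\to\N$.

\begin{prop}\label{prop:Monoid} The degree map is an equivalence of $L\sY(X)$ with the subsheaf $\sN\subset\N$ whose value on each irreducible $U\in\Sm/k$ is $m_X(k(U))\cdot\N$.
\end{prop}

\begin{proof} Put $P_0:=\Spec k$. For $n\ge1$, put $P_n:=S_n(A)$ if $n$ is even and $P_n:=X$ if $n$ is odd. We first note that, for each field $K\supset k$,
\begin{equation}\label{eqn:Points}
P_n(K)\neq\emptyset\iff m_X(K)\text{ divides }n.
\end{equation}
Indeed, if $X(K)\neq\emptyset$, then the Severi-Brauer variety of $A$ has a $K$-point, so $A_K$ is split and both sides hold for all $n$. If $X(K)=\emptyset$, then by \eqref{eqn:SBPoints} both sides say that $n$ is even and divisible by $\ind A_K$.

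Take $n\ge1$. By lemma~\ref{lem:Approx}, $L\sY_n(X)$ is the colimit, in birational motivic spaces, of a sequence $LY_{n,1}\to LY_{n,2}\to\ldots$, where each $Y_{n,r}$ is a smooth variety stably birational to $\Sym^nX$. By theorem~\ref{IntroThm:Sym}, $Y_{n,r}$ is stably birational to $P_n$. The variety $P_n$ is rational over its own function field, so lemma~\ref{lem:Homog} gives $LY_{n,r}\simeq C_{P_n}$. The values of $C_{P_n}$ are empty or contractible, so each of its endomorphisms is an equivalence. Therefore
\[
L\sY_n(X)\simeq C_{P_n}.
\]
This holds trivially for $n=0$ as well.

By \eqref{eqn:Points}, the coproduct of the $C_{P_n}$ in Nisnevich sheaves is the subsheaf $\sN$ of $\N$. This sheaf is $\A^1$-invariant and birational, so it is also their coproduct in birational motivic spaces. As $L$ preserves coproducts, the result follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{IntroThm:Main}] If $k$ is finite, then $A$ is split and the quadric $X$ has a rational point. So $X$ is rational, $s_0M(X)\cong\Z$ and $m_X=1$. We may thus assume that $k$ is infinite.

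For $U\in\Sm/k$ with $r$ components, the monoid $\sN(U)$ is isomorphic to $\N^r$. Its group completion, as an $E_\infty$-monoid, is the discrete group $\Z_X(U)$. Let $H\Z_X$ be the presheaf sending $U$ to the Eilenberg-MacLane spectrum of $\Z_X(U)$. By lemma~\ref{lem:BirSpt}(2), this is a birational object of $\SH_{S^1}(k)$. For each birational $B$, propositions~\ref{prop:Model} and \ref{prop:Monoid} give natural equivalences
\[
\Map(\EM(s_0M(X)),B)\simeq\Map_\Mon(\sN,\Omega^\infty_{S^1}B)\simeq\Map(H\Z_X,B).
\]
The object $\EM(s_0M(X))$ is birational as well, by lemmas~\ref{lem:Compare} and \ref{lem:BirSpt}(1). The Yoneda lemma now gives $\EM(s_0M(X))\cong H\Z_X$. Taking homotopy sheaves, we find that $h_i^\bir(X)=0$ for $i\neq0$, and that $h_0^\bir(X)(U)$ is infinite cyclic for each irreducible $U$.

It remains to identify the map induced by the degree. Put $K:=k(U)$ and $m:=m_X(K)$. We have $h_0^\bir(X)(U)=\CH_0(X_K)$ \cite[\S2]{HuberKahn}. The degree is a non-zero homomorphism from this infinite cyclic group to $\Z$, hence is injective. We show that its image is $m\Z$.

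A closed point of $X_K$ of degree $n$ is finite and syntomic over $K$. It spreads out to a section of $\sY_n(X)$ over a dense open subscheme of $U$, so $m$ divides $n$ by proposition~\ref{prop:Monoid}. Conversely, $P_m$ has a $K$-point by \eqref{eqn:Points}, so $\Sym^mX_K$ is stably rational by theorem~\ref{IntroThm:Sym}. As $K$ is infinite, the open subscheme of reduced cycles in $\Sym^mX_K$ has a $K$-point, and this gives a zero-cycle of degree $m$ on $X_K$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{IntroCor:Dec}] Let $N:=\sHom(\Z(1)[2],M(X))$. By duality for $X$, the value of $h_i(N)$ on a function field $K$ is $\CH^{d-1}(X_K,i)$. Thus $h_i(N)=0$ for $i<0$, and $h_0(N)(K)=\CH_1(X_K)$. Similarly, $h_1(M(X))(k)=\CH^d(X,1)$.

We have $f_1M(X)\cong N\otimes\G_m[1]$. As the tensor product is right exact for the homotopy $t$-structure, $h_1(f_1M(X))$ is the tensor product of $h_0(N)$ and $\G_m$ as homotopy invariant sheaves with transfers. Its value on $k$ is generated by the elements $\Tr_{k'/k}(z\otimes a)$, with $k'$ finite over $k$, $z\in\CH_1(X_{k'})$ and $a\in k'^\times$ \cite[\S2]{KahnYamazaki}. Up to sign, such an element maps to $\Tr_{k'/k}(z\cdot a)$ in $\CH^d(X,1)$. The result now follows from theorem~\ref{IntroThm:Main} and the exact sequence
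\[
h_1(f_1M(X))(k)\to\CH^d(X,1)\to h_1^\bir(X)(k).\qedhere
\]
\end{proof}

\begin{appendix}
\section{Approximation by Hilbert schemes}\label{sec:Hilb}
We record the approximation of $\sY_n(X)$ used in the proof of proposition~\ref{prop:Monoid}. For $X=\Spec k$ it is found in \cite[\S3.5]{EHKSY}, and the argument in general is the same.

Let $X$ be a smooth, projective, geometrically irreducible $k$-variety of positive dimension, and take $n,r\ge1$. Let $Y_{n,r}(U)$ be the set of pairs consisting of a closed subscheme $Z\subset\A^r_U$, finite and syntomic of degree $n$ over $U$, and a morphism $Z\to X$. The standard inclusions $\A^r\subset\A^{r+1}$ give maps $Y_{n,r}\to Y_{n,r+1}$ over $\sY_n(X)$.

\begin{lem}\label{lem:Approx} 1. $Y_{n,r}$ is represented by a smooth irreducible variety, which is stably birational to $\Sym^nX$.\\
2. The map $\colim_rY_{n,r}\to\sY_n(X)$ is a motivic equivalence.
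\end{lem}

\begin{proof} For (1), let $\Hilb^\lci_n(\A^r)$ be the open subscheme of local complete intersections in the Hilbert scheme of $n$ points of $\A^r$. Finite local complete intersections are unobstructed and smoothable. So $\Hilb^\lci_n(\A^r)$ is smooth, and the locus of \'etale subschemes is dense in it.

The functor $Y_{n,r}$ is the Weil restriction of $X$ along the universal finite flat family over $\Hilb^\lci_n(\A^r)$. As $X$ is smooth and projective, $Y_{n,r}$ is represented by a separated scheme, smooth and of finite type over $\Hilb^\lci_n(\A^r)$. In particular, the inverse image of the \'etale locus is dense in $Y_{n,r}$. This inverse image is the open subscheme of $\Sym^n(X\times\A^r)$ of cycles whose $n$ points have distinct images in $\A^r$. Finally, $\Sym^n(X\times\A^r)$ is irreducible, and it is a vector bundle over the locus of reduced cycles in $\Sym^nX$.

For (2), we may work with presheaves on smooth affine schemes. Writing $\sY_n(X)$ as a colimit of representable presheaves, it suffices to treat the base change $\sF\to U$ of our map along a section $(U\leftarrow Z\to X)$ of $\sY_n(X)$, with $U$ affine. A lifting of a morphism $U'\to U$ to $\sF$ is a sequence of functions on $Z\times_UU'$, almost all zero, that generate its coordinate ring as an algebra over that of $U'$.

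Let $\Delta^\bullet$ be the cosimplicial scheme of algebraic simplices. We claim that for $U'$ affine, the map
\[
\sF(U'\times\Delta^\bullet)\to U(U'\times\Delta^\bullet)
\]
is a trivial Kan fibration; this implies that $\sF\to U$ is a motivic equivalence. Take a morphism $U'\times\Delta^j\to U$, together with compatible liftings over the faces of $\Delta^j$, and let $Z'$ be the pull-back of $Z$ to $U'\times\Delta^j$. As $Z'$ is flat over $U'\times\Delta^j$, the given sequences of functions glue to a sequence of generators over $U'\times\partial\Delta^j$. Extend these functions to $Z'$, which is affine. Then append finitely many generators, as a module over the coordinate ring of $U'\times\Delta^j$, of the ideal of functions on $Z'$ that vanish over $U'\times\partial\Delta^j$. The resulting sequence generates the coordinate ring of $Z'$ and restricts to the given one on each face. This proves the claim.
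\end{proof}
\end{appendix}

\end{document}
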